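\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\title{Random bisectors with applications to comparison-based search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case cost of the comparison tree, which recursively splits a finite subset of $\R^d$ along the perpendicular bisector of two randomly chosen data points.  Existing guarantees for this tree require an expansion condition, which can fail even when $d=1$.  Without any assumption on the data, we prove that the largest expected mean depth over all sets of $n \geq d^2$ points is $d^2(\log d)^{-5/2}\log n$, up to a factor polynomial in $\log\log d$.  Random pivots therefore avoid the curse of dimensionality, but they can be worse by a factor of almost $d$ than well-chosen pivots, for which depth $O(d\log n)$ was recently shown to be achievable.  The upper bound rests on a new geometric inequality: on average, a random bisector cuts off a fraction at least $d^{-2}(\log d)^{3/2-o(1)}$ of any finite set in $\R^d$.  An explicit construction shows that neither exponent can be improved.
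\end{abstract}

\section{Introduction}

Recursive partitions of a data set underlie many methods for nearest neighbour search, classification and regression.  Familiar examples include the $k$-d tree \citep{Bentley75} and the random projection tree \citep{DF08}.  Both require the coordinates of the observations.  In applications based on similarity judgements, however, one may only be able to ask which of two objects $a$ and $b$ is closer to a third object $x$; see \citet{GLS08} and \citet{KIM12} for search procedures based on such triplet comparisons.

The simplest partition that can be built from triplet comparisons draws two data points at random as pivots, assigns every point to the nearer pivot, and repeats on both sides.  Splits of this form go back at least to the generalised hyperplane trees of \citet{Uhlmann91}.  The randomised version was analysed under the name \emph{comparison tree} by \citet{HGL17}, and related splits are used in comparison-based random forests \citep{HGL18} and proximity forests \citep{Lucas19}.  The depth of a data point is the number of comparisons needed to retrieve it, and the sum of the depths is essentially the cost of building the tree.

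These costs have not been well understood.  \citet{HGL17} proved that the tree on $n$ points has height $O(\log n)$ under a strong expansion condition, which limits how much the number of data points in a ball can grow when its radius is doubled.  The condition can fail on the real line, and the constant in the bound is exponential in $d$ even for evenly spread points in $\R^d$.  If one instead splits along the hyperplane through $d$ random data points, then the height is logarithmic for every set in general position \citep{DKM09}, but such splits are not triplet comparisons.  This leaves open the question of how deep the comparison tree can be on an arbitrary set of $n$ points in $\R^d$.

Our first contribution is a lower bound on the quality of a single split.  We show that, for every finite subset of $\R^d$, the smaller side of a random bisector contains on average a fraction at least $d^{-2}(\log d)^{3/2-o(1)}$ of the points (Theorem~\ref{Thm:Balance}).  Equivalently, the rankings of a Euclidean data set by distance from its different members cannot agree too closely.  Secondly, we deduce that the expected mean depth of the comparison tree is at most $d^2(\log d)^{-5/2+o(1)}\log n$, and we give a corresponding high-probability bound on its height (Theorem~\ref{Thm:Depth}).  Finally, we construct data sets on which the expected mean depth is at least a constant multiple of $d^2(\log d)^{-5/2}\log n$ (Theorem~\ref{Thm:Lower}).  This identifies the dependence on $n$, the power of $d$ and the power of $\log d$.  A gap of order $(\log\log d)^{7/2}$ remains.

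The closest earlier work is that of \citet{CDMMS26}, who study the \emph{best} pair of pivots.  They prove that some pair always leaves a fraction $1/(32d)$ of the points on each side, and hence that some tree has height $O(d\log n)$.  Their main tool is a bound of $8d$ on the length of a self-approaching sequence in $\R^d$, that is, a sequence in which every point ranks all of the others in the same order.  Combined with a sampling and deletion argument from their paper, which we adapt in Lemma~\ref{Lemma:Reduction}, this bound would show that a random pair has expected balance at least of order $d^{-2}$.  It does not say whether the resulting loss of a factor of $d$ is real.  Theorem~\ref{Thm:Lower} shows that it is, up to logarithms.  To find the correct logarithmic factor we need an inequality for sequences that are much longer than $d$, and whose rankings agree only approximately (Theorem~\ref{Thm:General}).

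Section~\ref{Sec:Setting} defines the tree.  We state our result on a single split in Section~\ref{Sec:Balance}, its consequences for the tree in Section~\ref{Sec:Depth} and the lower bounds in Section~\ref{Sec:Lower}.  Section~\ref{Sec:Proofs} contains the main proofs, and three auxiliary lemmas are proved in the appendix.

We end this introduction with some notation.  We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\hat{a} := a/\|a\|$ for $a \neq 0$.  The operator and Frobenius norms of a matrix are $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_{\mathrm{F}}$, and $I$ is an identity matrix.  A finite set $S$ has cardinality $|S|$, and its \emph{spread} $\Delta(S)$ is the ratio of the largest to the smallest distance between distinct points of $S$.  Logarithms are natural unless a base is shown.  We make no attempt to optimise numerical constants.

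\section{Setting}
\label{Sec:Setting}

Let $\cX \subseteq \R^d$ consist of $n \geq 2$ distinct points.  For $x \in \cX$ and distinct $a,b \in \cX$, we say that $x$ \emph{prefers} $a$ to $b$ if $\|x-a\| < \|x-b\|$, with ties broken by a fixed ordering of $\cX$.  The preferences of each $x$ then form a total order.  Given $S \subseteq \cX$ and distinct $a,b \in S$, let
\[
V_S(a,b) := \{x \in S : x \text{ prefers } a \text{ to } b\} \quad \text{and} \quad q_S(a,b) := \frac{\min\{|V_S(a,b)|,|V_S(b,a)|\}}{|S|}.
\]
We call $q_S(a,b)$ the \emph{balance} of the pair.  Since $a \in V_S(a,b)$, it lies in $[1/|S|,1/2]$.  We write $q(S)$ for the balance of a pair drawn uniformly from the two-element subsets of $S$.

The \emph{comparison tree} on $\cX$ is a random binary tree whose nodes are subsets of $\cX$, called cells.  The root is $\cX$ and the leaves are singletons.  At a cell $S$ with $|S| \geq 2$, we draw a two-element subset $\{a,b\}$ of \emph{pivots} uniformly from $S$, using fresh randomness, and take $V_S(a,b)$ and $V_S(b,a)$ as the children.  Let $D(x)$ denote the depth of the leaf $\{x\}$.  The \emph{mean depth} and \emph{height} are
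\[
\bar{D}(\cX) := \frac{1}{n}\sum_{x \in \cX} D(x) \quad \text{and} \quad H(\cX) := \max_{x \in \cX} D(x).
\]
Splitting $S$ takes $|S|-2$ triplet comparisons, so building the tree takes $n\bar{D}(\cX) - 2(n-1)$ of them.  The set $\cX$ is deterministic, and expectations are over the choice of pivots.

We state our results for $d \geq 3$, since lower dimensions embed in $\R^3$, and we put
\[
\epsilon_d := \frac{(\log d)^{3/2}}{d^2(\log\log d)^{7/2}}.
\]

\section{The balance of a random bisector}
\label{Sec:Balance}

We begin with an example of \citet{CDMMS26}, which shows that bisectors can be unbalanced however the pivots are chosen.

\begin{example}
\label{Eg:Orthogonal}
Let $S$ consist of $d$ orthogonal vectors of distinct lengths.  Then $\|x-a\|^2 = \|x\|^2 + \|a\|^2$ for distinct $x,a \in S$, so every point ranks the others by length.  Each bisector separates the longer pivot from the rest of $S$, and $q(S) = 1/d$.
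\end{example}

Our first theorem limits how unbalanced a random bisector can be.

\begin{theorem}
\label{Thm:Balance}
There is a universal constant $c > 0$ such that the following hold for every $d \geq 3$ and every finite $S \subseteq \R^d$ with $|S| \geq 2$.

(i) $\E \min\{q(S), d^{-1/20}\} \geq c\,\epsilon_d$.

(ii) $\E\, q(S) \geq c\, d^{-9/5}\{\log(2\Delta(S))\}^{-1/5}$.
\end{theorem}

The truncation in part~(i) shows that the bound is not produced by rare, very even splits.  This gains a further factor of $\log d$ in Section~\ref{Sec:Depth}.  Part~(ii) shows that the expected balance can be as small as $d^{-2+o(1)}$ only if the spread is at least $\exp(d^{1-o(1)})$.

To see where the exponent $3/2$ comes from, suppose that $\E\, q(S) = J/d^2$ with $J$ polylogarithmic in $d$.  A sample from $S$ can then be ordered so that the distances from any one of its members to the others form a nearly increasing sequence.  The sample also contains polynomially many well-separated points of comparable norm.  A typical one of these is identified by its distances to $O(d)$ randomly chosen landmarks, so these distances must carry of order $\log d$ bits.  On the other hand, after normalisation, only $O((J/\gamma)^{1/2})$ of the distances differ by more than $\gamma$ from the values predicted by the ordering.  Rounding the differences to multiples of $\gamma$ gives a total squared error of $O(\gamma^{3/2}J^{1/2})$, which is bounded when $\gamma$ is of order $J^{-1/3}$.  A point is therefore described by about $J^{2/3}$ small integers, which forces $J^{2/3}$ to be nearly as large as $\log d$.

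\begin{remark}
The probability that two independent, uniform points of $S$ disagree about a pair of balance $q$ is $2q(1-q) \geq q$.  Theorem~\ref{Thm:Balance}(i) is therefore also a lower bound on the mean normalised Kendall distance between the distance rankings of $S$.  Applying it to a large sample, we find that if $X,X',A,B$ are independent with a common density on $\R^d$, then $X$ and $X'$ disagree about which of $A$ and $B$ is nearer with probability at least $c\,\epsilon_d$.
\end{remark}

\section{Depth of the comparison tree}
\label{Sec:Depth}

Theorem~\ref{Thm:Balance} applies to every cell, whatever its shape.  This yields the following bounds.

\begin{theorem}
\label{Thm:Depth}
There is a universal constant $C > 0$ such that the following hold for every $d \geq 3$ and every $\cX \subseteq \R^d$ with $|\cX| = n \geq 2$.

(i) We have
\[
\E\,\bar{D}(\cX) \leq C\,\frac{d^2(\log\log d)^{7/2}}{(\log d)^{5/2}}\,\log n.
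\]

(ii) For each $\delta \in (0,1)$, with probability at least $1-\delta$,
\[
H(\cX) \leq C\min\bigl[\epsilon_d^{-1},\ d^{9/5}\{\log(2\Delta(\cX))\}^{1/5}\bigr]\log(n/\delta).
\]
\end{theorem}

Thus, for Euclidean data, the expansion condition of \citet{HGL17} is not needed for logarithmic height, and the dependence on the dimension is polynomial.  The choice of norm matters here.  For each fixed $p \neq 2$, \citet[Theorem~4]{CDMMS26} construct self-approaching sequences in $\ell_p^d$ whose length is exponential in $d$, and on such a sequence every split removes a single point.  We also note that Theorem~\ref{Thm:Depth} concerns the cost of the tree.  It does not assert that a query outside $\cX$ reaches the leaf of its nearest neighbour.

\section{Lower bounds}
\label{Sec:Lower}

We now show that Theorems~\ref{Thm:Balance}(i) and~\ref{Thm:Depth}(i) are sharp up to their iterated logarithms.

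\begin{theorem}
\label{Thm:Lower}
There are universal constants $c,C > 0$ such that the following hold for every $d \geq 3$.

(i) There is a finite $S \subseteq \R^d$ with $\E\, q(S) \leq C d^{-2}(\log d)^{3/2}$.

(ii) For every $n \geq d^2$, there is $\cX \subseteq \R^d$ with $|\cX| = n$ and
\[
\E\,\bar{D}(\cX) \geq c\,\frac{d^2}{(\log d)^{5/2}}\,\log n.
\]
\end{theorem}

The construction replaces each vector in Example~\ref{Eg:Orthogonal} with a block of nearly orthogonal vectors in a subspace of dimension $k$, where $k$ is of order $\log d$.  There is room for $L = \lfloor d/k \rfloor$ mutually orthogonal blocks.  Pivots from different blocks cut off a single point.  A larger loss requires both pivots, and the lost point, to lie in the same block, which has probability about $L^{-2}$.  Spreading out the lengths within each block reduces this probability by a further factor of $k^{1/2}$.

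Together, Theorems~\ref{Thm:Depth} and~\ref{Thm:Lower} give
\[
\sup_{\cX \subseteq \R^d : |\cX| = n} \E\,\bar{D}(\cX) = \frac{d^2\log n}{(\log d)^{5/2+o(1)}}
\]
as $d \to \infty$, uniformly for $n \geq d^2$.  Since $H(\cX) \geq \bar{D}(\cX)$, they also show that the worst-case expected height is $d^{2-o(1)}\log n$.  We do not determine the power of $\log d$ for the height.

\section{Proofs}
\label{Sec:Proofs}

Theorems~\ref{Thm:Balance} and~\ref{Thm:Depth} are derived from a deterministic inequality, for which we need some definitions.  For $a \in \R^d \setminus \{0\}$, let $j(a) := \lfloor \log_2\|a\| \rfloor$, and call $\{a : j(a) = j\}$ the $j$th \emph{shell}.  Let $A \subseteq \R^d \setminus \{0\}$ be a finite set, equipped with a total order $\prec$ along which the norm is non-decreasing.  We call $A$ \emph{admissible} if the following conditions hold:
\begin{description}
\item[(A.1)] $\langle a,b \rangle \leq \frac{1}{2}\min(\|a\|^2,\|b\|^2)$ for all distinct $a,b \in A$;
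\item[(A.2)] the integers $j(a)$, for $a \in A$, are all congruent modulo $3$.
\end{description}
Condition~\textbf{(A.1)} is equivalent to $\|a-b\| \geq \max(\|a\|,\|b\|)$.  Subsets of admissible sets are admissible.  An \emph{inversion} of a real sequence $(y_t)$ is a pair $t < t'$ with $y_t > y_{t'}$, and for $b \in A$ we let $\inv(b;A)$ denote the number of inversions of $(\|b-a\| : a \in A \setminus \{b\})$.

For distinct $a,b$ in an admissible set with $j(a) \leq j(b)$, define
\[
\psi(a,b) := \frac{\|b-a\|^2 - \|b\|^2}{\|a\|\|b\|} = \frac{\|a\|}{\|b\|} - 2\langle \hat{a},\hat{b} \rangle \quad \text{and} \quad f_b(a) := \frac{\|b-a\|^2 - \|b\|^2}{2^{j(a)+1}\|b\|}.
\]
By~\textbf{(A.1)}, we have $0 \leq f_b(a) \leq \psi(a,b) \leq 4$.  Within a shell, $f_b(a)$ is a strictly increasing function of $\|b-a\|$.  Suppose that $a,a',b$ are distinct with $j(a) = j(a') = j \leq j(b)$, and let $v := (a-a')/2^{j+1}$.  Then $1/2 \leq \|v\| \leq 2$, and
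\[
f_b(a) - f_b(a') = \frac{\|a\|^2 - \|a'\|^2}{2^{j+1}\|b\|} - 2\langle \hat{b},v \rangle,
\]
so that
\begin{equation}
\label{Eq:Inner}
|\langle \hat{b},v \rangle| \leq \frac{1}{2}|f_b(a) - f_b(a')| + \frac{\bigl|\|a\| - \|a'\|\bigr|}{\|b\|}.
\end{equation}
Lastly, for $j \leq j(b)$, let $r_j(b)$ be the maximum of $f_b(a)$ over those $a \in A \setminus \{b\}$ in the $j$th shell, with $r_j(b) := 0$ if there are none.

\subsection{A general inequality for distance rankings}

\begin{theorem}
\label{Thm:General}
There are universal constants $c_0 > 0$ and $d_0 \in \mathbb{N}$ such that, whenever $d \geq d_0$ and $A \subseteq \R^d$ is admissible with $|A| \geq d^{9/5}$,
\[
\max_{b \in A} \inv(b;A) > c_0\,\epsilon_d |A|^2.
\]
\end{theorem}

\begin{proof}
Write $m := |A|$ and $\kappa := c_0\epsilon_d$, where $c_0 \in (0,1)$ is fixed in Step~3.  Suppose for a contradiction that $\inv(b;A) \leq \kappa m^2$ for all $b \in A$.  Throughout, $d$ exceeds a sufficiently large universal constant.

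The argument has four steps.  In Step~1 we pass to a subset that has many shells, all of the same size.  In Step~2 we choose $O(d)$ landmarks that distinguish between typical points.  Step~3 shows that the distances from a typical point to the landmarks have a short approximate description.  In Step~4 we find two points with the same description, contradicting Step~2.

\bigskip

\textbf{Step 1}: We show that there is a subset $A_* \subseteq A$ consisting of $M$ points from each of $L$ shells, where $M$ is even and, for a universal constant $C_1 \geq 1$,
\begin{equation}
\label{Eq:Uniform}
m_* := LM \geq \frac{m}{C_1\log\log d}, \qquad M \geq \frac{d^{4/5}}{24}, \qquad L \geq \frac{d}{(\log d)^9}.
\end{equation}
Call a shell \emph{crowded} if it contains more than $m(\log d)^8/d$ points of $A$.  There are fewer than $d/(\log d)^8$ crowded shells.  Suppose that they contain at least $m/2$ points in total, and draw $N_1 := 22000d$ of these points uniformly without replacement.  Given that $b$ is drawn, the expected number of its inversions within the sample is at most $\kappa m^2(2N_1/m)^2 = 4\kappa N_1^2$.  Hence, for some sample, at least half of its points have at most $8\kappa N_1^2$ inversions within it.  These points form an admissible set to which Lemma~\ref{Lemma:Many} applies with $J := \lceil 8\kappa N_1^2 \rceil = O((\log d)^{3/2})$.  They therefore meet at least $d/J^5 > d/(\log d)^8$ shells, which is impossible.  So the crowded shells contain fewer than $m/2$ points.

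By Lemma~\ref{Lemma:Shells}, $A$ meets at most $3d$ shells, so the shells with fewer than $m/(12d)$ points contain at most $m/4$ points in total.  At least $m/4$ points thus lie in shells whose sizes are between $m/(12d)$ and $m(\log d)^8/d$.  Group these shells according to the largest power of two that does not exceed their size.  There are $O(\log\log d)$ groups.  Choose the group containing the most points, let $M$ be its power of two, and keep $M$ points from each of its shells.  This retains at least half of the group, which gives the first bound in~\eqref{Eq:Uniform}.  The other two follow from $m/(24d) \leq M \leq m(\log d)^8/d$.

From now on we work within $A_*$.  With $\kappa_* := C_1^2\kappa(\log\log d)^2$, we have $\inv(b;A_*) \leq \kappa_* m_*^2$ for every $b \in A_*$.

\bigskip

\textbf{Step 2}: Fix $K \in \mathbb{N}$ with $K^{-1}\log(K+2) \leq \log(1.001)/20$, and put $N := Kd$.  Let $x,b_1,\ldots,b_N$ be independent and uniformly distributed on $A_*$, and define
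\[
G_j := I + \sum_{i : j(b_i) \geq j} \hat{b}_i\hat{b}_i^T \quad \text{and} \quad \lambda(x) := \hat{x}^TG_{j(x)}^{-1}\hat{x}.
\]
We show that
\begin{equation}
\label{Eq:Leverage}
\PP\{\lambda(x) > 0.001\} \leq 1/20,
\end{equation}
using the elliptical potential argument from sequential least squares \citep[e.g.][]{APS11}.  Put $b_0 := x$.  For $i = 0,\ldots,N$, define $\lambda_i$ in the same way as $\lambda(x)$, with $b_i$ in place of $x$ and the other $N$ points as landmarks.  These random variables are identically distributed.  Now list the $N+1$ points in non-increasing order of shell index, and let $G_i'$ be $I$ plus the sum of $\hat{b}\hat{b}^T$ over the points listed before $b_i$.  All of those points contribute to the matrix defining $\lambda_i$, so
\[
1 + \lambda_i \leq 1 + \hat{b}_i^T(G_i')^{-1}\hat{b}_i = \frac{\det(G_i' + \hat{b}_i\hat{b}_i^T)}{\det G_i'}.
\]
The product over $i$ telescopes, and the inequality of arithmetic and geometric means gives
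\[
\sum_{i=0}^N \log(1+\lambda_i) \leq \log\det\biggl(I + \sum_{i=0}^N \hat{b}_i\hat{b}_i^T\biggr) \leq d\log\Bigl(1 + \frac{N+1}{d}\Bigr).
\]
Hence $\E\log\{1+\lambda(x)\} \leq K^{-1}\log(K+2)$, and~\eqref{Eq:Leverage} follows from Markov's inequality.

\bigskip

\textbf{Step 3}: For $b \in A_*$, define $f_b(b) := f_b(b')$, where $b'$ is a fixed point of $A_*$ that lies in the same shell as $b$ and is adjacent to it under $\prec$.  This at most doubles the number of inversions.  For each shell of $A_*$ with index $j \leq j(b)$, the values of $f_b$ on that shell now form a sequence of length $M$ in $[0,r_j(b)]$.  Let $\mu_j(b)$ be its mean and $U_j(b)$ its number of inversions.  Let $f_b^*$ be its non-decreasing rearrangement, regarded as a function on the same $M$ points.  Then
\begin{equation}
\label{Eq:Budget}
\sum_{j \leq j(b)} U_j(b) \leq 2\kappa_* m_*^2 \quad \text{and} \quad \frac{1}{m_*}\sum_{b \in A_*}\sum_{j \leq j(b)} \mu_j(b) \leq 6.
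\end{equation}
For the second bound, the terms with $j = j(b)$ contribute at most $4$.  To handle the rest, choose one point from each of the $L$ shells, uniformly and independently, and let $\Psi$ be the corresponding matrix in Lemma~\ref{Lemma:Shells}.  The terms with $j < j(b)$ contribute at most $\E(\mathbf{1}^T\Psi\mathbf{1})/(2L) \leq 3/2$.

Let $\mathcal{I}_j := \{i \in \{1,\ldots,N\} : j(b_i) \geq j\}$.  For $i \in \mathcal{I}_{j(x)}$, put $e_i(x) := f_{b_i}(x) - f_{b_i}^*(x)$.  Define $\gamma > 0$ by $\gamma^{-3} := 1040^2N^2\kappa_*$, so that
\[
\gamma^{-2} = (1040KC_1)^{4/3}c_0^{2/3}\frac{\log d}{\log\log d}.
\]
We now fix $c_0$ so that
\begin{equation}
\label{Eq:gamma}
\gamma^{-2} = \frac{\log d}{120\log\log d}.
\end{equation}
Let $\Omega$ be the event that $x$ is among the first $M/2$ points of its shell, so $\PP(\Omega) = 1/2$.  By~\eqref{Eq:Budget} and Lemma~\ref{Lemma:Sequence} with $h := m_*(\gamma\kappa_*)^{1/2}$,
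\begin{equation}
\label{Eq:E1}
\E\biggl[\mathbf{1}_\Omega\sum_{i \in \mathcal{I}_{j(x)}} \min\{|e_i(x)|,\gamma\}\biggr] \leq \frac{N}{m_*}\Bigl(\frac{4\gamma\kappa_* m_*^2}{h} + 48h\Bigr) = 52N(\gamma\kappa_*)^{1/2} = \frac{1}{20\gamma}.
\end{equation}
Next, let $F(x) := \sum_{i \in \mathcal{I}_{j(x)}} f_{b_i}^*(x)$ and $\mathcal{C}_j := \{i \in \mathcal{I}_j : r_j(b_i) \geq \gamma\}$.  The index $j(x)$ is uniform over the $L$ shells and is independent of the landmarks.  Hence~\eqref{Eq:Budget} and~\eqref{Eq:Bessel} give
\begin{equation}
\label{Eq:E2}
\E F(x) \leq \frac{6N}{L} \quad \text{and} \quad \E|\mathcal{C}_{j(x)}| \leq \frac{25N}{\gamma^2L}.
\end{equation}
By~\eqref{Eq:Uniform} and~\eqref{Eq:gamma}, both bounds in~\eqref{Eq:E2} are at most $(\log d)^{11}/20$.

Call $x$ \emph{good} if it is not a landmark and
\[
\lambda(x) \leq 0.001, \qquad \sum_{i \in \mathcal{I}_{j(x)}} \min\{|e_i(x)|,\gamma\} \leq \frac{1}{\gamma}, \qquad \max\{F(x),|\mathcal{C}_{j(x)}|\} \leq (\log d)^{11}.
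\]
By~\eqref{Eq:Leverage},~\eqref{Eq:E1},~\eqref{Eq:E2} and Markov's inequality, $x$ is good with probability at least $1/2 - 4/20 - N/m_* \geq 1/4$.  We may therefore fix the landmarks, and a shell index $j$, so that the $j$th shell contains at least $M/4$ good points.

\bigskip

\textbf{Step 4}: For a good point $x$ in this shell, let $z_i(x)$ be $e_i(x)/\gamma$ rounded towards zero, for $i \in \mathcal{I}_j$.  Since $|e_i(x) - \gamma z_i(x)| \leq \min\{|e_i(x)|,\gamma\}$, we have
\begin{equation}
\label{Eq:Rounding}
\sum_{i \in \mathcal{I}_j}\{e_i(x) - \gamma z_i(x)\}^2 \leq 1.
\end{equation}
The integer vector $z(x)$ has at most $\gamma^{-2}$ non-zero entries.  As $|e_i(x)| \leq r_j(b_i) \leq 4$, each such entry has its index in $\mathcal{C}_j$ and has absolute value at most $4/\gamma$.  By~\eqref{Eq:gamma}, the number of possible vectors $z(x)$ is at most
\[
(1 + 8|\mathcal{C}_j|/\gamma)^{\gamma^{-2}} \leq (\log d)^{12\gamma^{-2}} = d^{1/10}.
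\]
It follows that the triple
\[
\bigl(z(x),\ \lfloor F(x) \rfloor,\ \lfloor N^{1/2}\|x\|/2^j \rfloor\bigr)
\]
takes at most $d^{1/10}\{(\log d)^{11}+1\}(N^{1/2}+2)$ values.  By~\eqref{Eq:Uniform} this is less than $M/4$, so two distinct good points $x,x'$ in the shell have the same triple.

By~\eqref{Eq:Rounding}, the vectors $(e_i(x))_{i \in \mathcal{I}_j}$ and $(e_i(x'))_{i \in \mathcal{I}_j}$ are at Euclidean distance at most $2$.  Each $f_{b_i}^*$ is non-decreasing along the shell, so
\[
\sum_{i \in \mathcal{I}_j}|f_{b_i}^*(x) - f_{b_i}^*(x')| = |F(x) - F(x')| \leq 1.
\]
Thus $(f_{b_i}(x))_{i \in \mathcal{I}_j}$ and $(f_{b_i}(x'))_{i \in \mathcal{I}_j}$ are at Euclidean distance at most $3$.  Moreover, $\bigl|\|x\| - \|x'\|\bigr|/\|b_i\| \leq N^{-1/2}$ for $i \in \mathcal{I}_j$.  Let $v := (x-x')/2^{j+1}$.  Neither $x$ nor $x'$ is a landmark, so~\eqref{Eq:Inner} applies and yields
\[
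v^TG_jv = \|v\|^2 + \sum_{i \in \mathcal{I}_j}\langle \hat{b}_i,v \rangle^2 \leq 4 + (3/2+1)^2 < 11.
\]
On the other hand, $v^TG_j^{-1}v \leq \{\lambda(x)^{1/2} + \lambda(x')^{1/2}\}^2 \leq 0.004$.  By Cauchy--Schwarz,
\[
\frac{1}{16} \leq \|v\|^4 \leq (v^TG_jv)(v^TG_j^{-1}v) < 0.044,
\]
which is the required contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Balance}}

The following lemma extracts an admissible set with few inversions from a set with unbalanced bisectors.  It adapts the sampling and deletion argument of \citet[Section~2]{CDMMS26}.

\begin{lemma}
\label{Lemma:Reduction}
Let $S \subseteq \R^d$ be finite, let $\tau \in (0,1]$ and let $\xi := \E\min\{q(S),\tau\}$.  Suppose that $m$ is an integer with $100 \leq m \leq |S|$ and $m\xi \leq \tau/500$.  Then some translate of a subset of $S$ is an admissible set $A$ with $|A| \geq m/7$ and $\max_{b \in A}\inv(b;A) \leq 16m^2\xi$.
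\end{lemma}

\begin{proof}
Call a pair $\{a,b\} \subseteq S$ \emph{heavy} if $q_S(a,b) > \tau$, and \emph{light} otherwise.  Draw $m$ points from $S$ uniformly without replacement.  The expected number of heavy pairs in the sample is at most $m^2\xi/(2\tau) \leq m/1000$.  For distinct sample points $x,y$, let $Z(x,y)$ be the number of light pairs in the sample, disjoint from $\{x,y\}$, on which the preferences of $x$ and $y$ differ.  Given a pair of balance $q$, a uniform point from the rest of $S$ lies on its smaller side with probability $(q|S|-1)/(|S|-2) \leq q$.  Two such points therefore disagree with probability at most $2q$, and so $\E\sum_{x \neq y}Z(x,y) \leq m^4\xi$.

By Markov's inequality, we can fix a sample with at most $m/4$ heavy pairs and with $\sum_{x \neq y}Z(x,y) \leq 2m^4\xi$.  Choose $y$ with $\sum_{x : x \neq y} Z(x,y) \leq 2m^3\xi$, and put $J := 8m^2\xi \leq 0.016m$.  Delete $y$, one point from each heavy pair, and the at most $m/4$ points $x$ with $Z(x,y) > J$.  At least $m/2-1$ points remain.  List them as $a_1,a_2,\ldots$ in the order preferred by $y$.  Each listed point disagrees with this order on at most $J$ pairs of the other listed points.

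Suppose that $a_u$ prefers $a_t$ to $a_1$, where $u,t,1$ are distinct.  For every $s \neq u$ with $1 < s < t$, the point $a_u$ must then disagree with the list on $\{a_1,a_s\}$ or on $\{a_s,a_t\}$.  Counting also $\{a_1,a_t\}$, we obtain $t-2 \leq J$.  Now translate $a_1$ to the origin and keep only the points $a_t$ with $t > J+2$.  Any two of them satisfy $\|a_u - a_t\| \geq \|a_u\|$, which gives~\textbf{(A.1)}.  Order them by the preferences of $a_1$, so that the norm is non-decreasing.  Each disagrees with $a_1$ on at most $2J$ pairs of the others, and hence has at most $2J$ inversions.  Keeping the most common residue of $j(\cdot)$ modulo $3$ gives~\textbf{(A.2)}, and leaves at least $(m/2-J-3)/3 \geq m/7$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Balance}]
(i) It suffices to treat large $d$, since any bounded range of dimensions can be embedded in a fixed larger one, at the cost of reducing $c$.  Put $m := \lceil d^{19/10} \rceil$, $\tau := d^{-1/20}$ and $\xi := \E\min\{q(S),\tau\}$.  If $|S| < m$, then $\xi \geq 1/m \geq \epsilon_d$.  If $m\xi > \tau/500$, then again $\xi \geq \epsilon_d$.  Otherwise, Lemma~\ref{Lemma:Reduction} provides an admissible set of at least $m/7 \geq d^{9/5}$ points, and Theorem~\ref{Thm:General} gives $16m^2\xi \geq c_0\epsilon_d(m/7)^2$.

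(ii) Put $m := 77000d$, $\tau := 1$ and $\xi := \E\, q(S)$.  If $|S| < m$ or $m\xi > 1/500$, then $\xi \geq 1/(500m)$, which suffices.  Otherwise, Lemma~\ref{Lemma:Many} applies to the set $A$ from Lemma~\ref{Lemma:Reduction}, with $J := \lceil 16m^2\xi \rceil$.  The norms of the points of $A$ are distances between points of $S$, so $A$ meets at most $\log_2\Delta(S) + 2$ shells.  Hence $J^5 \geq d/\{\log_2\Delta(S)+2\}$.  By part~(i), $d^2\xi$ is bounded away from zero, so $J$ is at most a universal constant multiple of $d^2\xi$.  The result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Depth}}

\begin{proof}[Proof of Theorem~\ref{Thm:Depth}]
(i) Let $X$ be uniformly distributed on $\cX$, independently of the tree.  Let $S_t$ be the cell at depth $t$ containing $X$, with $S_t := \{X\}$ for $t \geq D(X)$.  Given $S_t$, the point $X$ is uniform on $S_t$.  Writing $\phi(q) := -q\log q - (1-q)\log(1-q)$, we therefore have, for every possible cell $S$ with $|S| \geq 2$,
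\[
\E\bigl(\log|S_t| - \log|S_{t+1}| \bigm| S_t = S\bigr) = \E\,\phi\bigl(q(S)\bigr).
\]
The function $\phi$ is increasing on $(0,1/2]$.  With $q' := \min(q,d^{-1/20})$, we thus have $\phi(q) \geq \phi(q') \geq q'(\log d)/20$ on this interval.  By Theorem~\ref{Thm:Balance}(i), the displayed quantity is at least $c\,\epsilon_d(\log d)/20$.  Taking expectations and summing over $t \geq 0$ gives
\[
\log n \geq \frac{c\,\epsilon_d\log d}{20}\sum_{t \geq 0}\PP\{D(X) > t\} = \frac{c\,\epsilon_d\log d}{20}\,\E\,\bar{D}(\cX).
\]

(ii) Passing to a subset cannot increase the spread.  Hence Theorem~\ref{Thm:Balance} gives $\E\, q(S) \geq \beta$ for every cell $S$ with $|S| \geq 2$, where
\[
\beta := c\max\bigl[\epsilon_d,\ d^{-9/5}\{\log(2\Delta(\cX))\}^{-1/5}\bigr].
\]
Let $Y_t$ be the number of ordered pairs of distinct points that share a cell at depth $t$.  A split of $S$ with balance $q$ separates $2q(1-q)|S|^2 \geq q|S|(|S|-1)$ such pairs, so $\E Y_{t+1} \leq (1-\beta)\E Y_t$.  Thus $\PP\{H(\cX) > t\} \leq \E Y_t \leq n^2e^{-\beta t}$, and we take $t := \lceil \beta^{-1}\log(n^2/\delta) \rceil$.
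\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Lower}}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
We may assume that $d$ is large, because $q(S) \leq 1/2$ and every binary tree with $n$ leaves has mean depth at least $\log_2n$.  We first construct a set that proves~(i), then nest copies of it at different scales, and finally follow the tree through each scale.

\bigskip

\textbf{Step 1}: Put $k := \lceil 400\log d \rceil$, $L := \lfloor d/k \rfloor$, $B := \lceil Lk^{1/2} \rceil$ and $m := LB$.  Then $B \leq d$, $m \leq d^2$, and $m$ is of order $d^2(\log d)^{-3/2}$.  Let $u_1,\ldots,u_B$ be independent and uniform on $\{-k^{-1/2},k^{-1/2}\}^k$, and set $w_i := (1+i/B)^{1/2}u_i$.  Hoeffding's inequality gives $\PP(|\langle u_i,u_l \rangle| \geq t) \leq 2e^{-kt^2/2}$ for $i \neq l$ and $t > 0$.  In particular, all of these inner products lie in $[-1/8,1/8]$ with probability at least $1-1/d$.

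Let $Z$ be the number of triples $(i,i',l)$ of distinct indices with $i < i'$ and $\|w_l - w_{i'}\| \leq \|w_l - w_i\|$.  Any such triple satisfies
\[
\frac{i'-i}{B} \leq 2\langle w_l, w_{i'} - w_i \rangle \leq 4\bigl(|\langle u_l,u_{i'} \rangle| + |\langle u_l,u_i \rangle|\bigr),
\]
so
\[
\E Z \leq 4B^2\sum_{g \geq 1}\exp\Bigl(-\frac{kg^2}{128B^2}\Bigr) \leq \frac{41B^3}{k^{1/2}}.
\]
We can therefore fix $u_1,\ldots,u_B$ so that $Z \leq 82B^3k^{-1/2}$ and $|\langle u_i,u_l \rangle| \leq 1/8$ for all $i \neq l$.  Take $L$ mutually orthogonal copies of $\R^k$ in $\R^d$, and place the \emph{block} $\{2^jw_1,\ldots,2^jw_B\}$ in the $j$th copy.  Let $P$ be the union of the blocks.  Its $m$ points have distinct norms.

For $a,b \in P$ with $\|a\| < \|b\|$, let $W(a,b) := \{x \in P : \|x-b\| \leq \|x-a\|\}$.  We claim that a point $x \neq b$ can belong to $W(a,b)$ only if $x$, $a$ and $b$ lie in the same block.  Clearly $a \notin W(a,b)$.  For distinct $x,p \in P$, the quantity $\|x-p\|^2 - \|x\|^2$ equals $\|p\|^2$ if $x$ and $p$ are in different blocks.  If they are in the same block, it lies between $0.64\|p\|^2$ and $1.36\|p\|^2$, since $|\langle x,p \rangle| \leq 2^{1/2}\|p\|^2/8$.  If $a$ and $b$ are in different blocks, then $\|b\|^2 > 2\|a\|^2$ and $x$ shares a block with at most one of them, so $x$ is strictly closer to $a$.  The same conclusion holds if $a$ and $b$ share a block that does not contain $x$.  This proves the claim, and hence
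\begin{equation}
\label{Eq:Loss}
\sum_{a,b \in P : \|a\| < \|b\|}|W(a,b)| \leq \binom{m}{2} + LZ \leq \frac{m^2}{2} + \frac{82m^2B}{Lk^{1/2}} \leq 165m^2.
\end{equation}
Since $q_P(a,b) \leq |W(a,b)|/m$, we obtain $\E\, q(P) \leq 330/(m-1)$, which proves~(i).

\bigskip

\textbf{Step 2}: A sufficiently small perturbation of $P$ preserves the order of the norms and does not enlarge any $W(a,b)$, so it preserves~\eqref{Eq:Loss}.  Avoiding the zero sets of finitely many non-zero polynomials, we may thus assume that
\begin{equation}
\label{Eq:Generic}
\langle b-a, x-p \rangle \neq 0 \quad \text{and} \quad \langle b-a, 2x-a-b \rangle \neq 0
\end{equation}
for all $a,b,x,p \in P$ with $a \neq b$ and $x \neq p$.

Let $h := \lfloor \log n/\log m \rfloor \geq 1$.  For small $\eta > 0$, identify the word $(x_0,\ldots,x_h) \in P^{h+1}$ with the point $x := \sum_{\ell=0}^h\eta^\ell x_\ell$; distinct words then give distinct points.  Let $\cX$ consist of the first $n$ words in lexicographic order.  A \emph{cluster of order $\ell$} is the set of all words with given values of $x_0,\ldots,x_{\ell-1}$.  The clusters of order one that are wholly contained in $\cX$ cover $m^h\lfloor n/m^h \rfloor \geq n/2$ points.

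Suppose that the words $a$ and $b$ first differ in position $s$.  Given a word $x$, let $s'$ be the first position in which $x$, $a$ and $b$ are not all equal, so that $s' \leq s$.  Then
\[
\|x-a\|^2 - \|x-b\|^2 = \langle b-a, 2x-a-b \rangle = \eta^{s+s'}\bigl\{\langle b_s - a_s, 2x_{s'} - a_{s'} - b_{s'} \rangle + O(\eta)\bigr\}.
\]
The inner product in braces is non-zero by~\eqref{Eq:Generic}, and we fix $\eta$ small enough that it always determines the sign.  For a cluster $\Gamma$ of order $\ell \leq h$, this has two consequences:
\begin{description}
\item[(a)] Unless both pivots lie in $\Gamma$, all points of $\Gamma$ prefer the same pivot, because $s' < \ell$.
\item[(b)] If $a,b \in \Gamma$ and $a_\ell \neq b_\ell$, then $x \in \Gamma$ prefers $a$ to $b$ if and only if $\|x_\ell - a_\ell\| < \|x_\ell - b_\ell\|$.
\end{description}

\medskip

\textbf{Step 3}: Let $D_\ell(x)$ be the number of cells on the path to $x$ whose two pivots lie in the same cluster of order $\ell$ as $x$ and differ in position $\ell$.  Then $D(x) \geq \sum_{\ell=1}^hD_\ell(x)$.  Put $t := \lfloor m/12000 \rfloor$.  We show that every cluster $\Gamma \subseteq \cX$ of order $\ell \in \{1,\ldots,h\}$ satisfies
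\begin{equation}
\label{Eq:Level}
\frac{1}{|\Gamma|}\sum_{x \in \Gamma}\E D_\ell(x) \geq \frac{t}{4}.
\end{equation}
Fix $x \in \Gamma$.  By~\textbf{(a)}, as the cell $S$ runs along the path to $x$, the set $S \cap \Gamma$ changes only when both pivots lie in $\Gamma$.  Conditional on the past and on this event, the pivots are a uniform pair from $S \cap \Gamma$.  The path ends at $\{x\}$, so these steps have the same joint distribution as the path to $x$ in a comparison tree grown on $\Gamma$ alone.  It therefore suffices to prove~\eqref{Eq:Level} for that tree.

The cluster $\Gamma$ is the union of $m$ subclusters of order $\ell+1$, all of the same size.  Starting from the root, label the pivots so that $\|a_\ell\| \leq \|b_\ell\|$ and move to the child containing $a$.  Stop as soon as the two pivots lie in the same subcluster, or fewer than $m/2$ subclusters remain.  By~\textbf{(b)}, until we stop, the current cell is a union of at least $m/2$ whole subclusters.  At each step, the pivots thus fall in the same subcluster with probability at most $2/m$.  Otherwise $\{a_\ell,b_\ell\}$ is uniform over at least $m^2/16$ pairs, and every subcluster that is lost is indexed by a point of $W(a_\ell,b_\ell)$.  By~\eqref{Eq:Loss}, the expected number lost is at most $16 \times 165 = 2640$.  Markov's inequality now shows that we stop within $t$ steps with probability at most $(2t + 5280t)/m < 1/2$.  On the complementary event, at least half of the points $x \in \Gamma$ have $D_\ell(x) \geq t$, which proves~\eqref{Eq:Level}.

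We sum~\eqref{Eq:Level} over $\ell$ and over the clusters contained in $\cX$, and obtain $\E\,\bar{D}(\cX) \geq ht/8$.  Since $h \geq \log n/(4\log d)$, this proves~(ii).
\end{proof}

\appendix

\section{Auxiliary results}

\subsection{Points in different shells}

Points in different shells of an admissible set make angles that are almost obtuse.  Our first lemma is a quantitative version of the classical fact that there can be only $O(d)$ such directions.

\begin{lemma}
\label{Lemma:Shells}
Let $A \subseteq \R^d$ be admissible and let $a_1 \prec \cdots \prec a_L$ be points of $A$ in distinct shells.  Let $\Psi$ be the symmetric $L \times L$ matrix with zero diagonal and $\Psi_{il} := \psi(a_i,a_l)$ for $i < l$.  Then $\|\Psi\|_{\mathrm{op}} \leq 3$ and $L \leq 3d$.  Moreover, every $b \in A$ satisfies
\begin{equation}
\label{Eq:Bessel}
\sum_{j \leq j(b)}r_j(b)^2 \leq 25.
\end{equation}
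\end{lemma}

\begin{proof}
Let $R$ be the symmetric matrix with zero diagonal and $R_{il} := \|a_i\|/\|a_l\|$ for $i < l$.  By~\textbf{(A.2)}, $R_{il} \leq 2 \cdot 8^{-|i-l|}$, so the row sums of $R$, and hence its operator norm, are at most $4/7$.  The Gram matrix of $\hat{a}_1,\ldots,\hat{a}_L$ is $G := I + (R-\Psi)/2$.  Since $G$ is positive semi-definite, the largest eigenvalue of $\Psi$ is at most $18/7$.  The entries of $\Psi$ are non-negative, so this eigenvalue equals $\|\Psi\|_{\mathrm{op}}$.  It follows that $\|G\|_{\mathrm{op}} \leq 3$, and as $G$ has rank at most $d$, we have $L = \tr(G) \leq 3d$.

For~\eqref{Eq:Bessel}, apply the first part to $b$ together with a maximiser of $f_b$ from each lower shell.  The row of $\Psi$ corresponding to $b$ has squared norm at most $9$, and $r_{j(b)}(b)^2 \leq 16$.
\end{proof}

\subsection{Sets with few inversions meet many shells}

The next proof ends with the standard inequality $\{\tr(G)\}^2 \leq \mathrm{rank}(G)\|G\|_{\mathrm{F}}^2$ for symmetric matrices $G$ \citep[e.g.][]{Alon09}.

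\begin{lemma}
\label{Lemma:Many}
Let $A \subseteq \R^d$ be admissible with $|A| \geq 11000d$, and let $J$ be a positive integer with $\inv(b;A) \leq J$ for all $b \in A$.  Then $A$ meets at least $d/J^5$ shells.
\end{lemma}

\begin{proof}
List $A$ as $b_1 \prec \cdots \prec b_N$, let $L$ be the number of shells that it meets, and put $w := J+2$ and $T := J^2$.  First observe that
\begin{equation}
\label{Eq:Monotone}
\|b_u - b_t\| \leq \|b_u - b_{t'}\| \quad \text{whenever } t'-t \geq w \text{ and } u \notin \{t,t'\}.
\end{equation}
Otherwise $(t,t')$ would be an inversion for $b_u$, and each of the at least $J$ intermediate indices other than $u$ would form a further inversion with $t$ or $t'$.

Let $a_p := b_{pw}$ for $1 \leq p \leq \lfloor N/w \rfloor$, and let $\rho_p := \|a_{p+1} - a_p\|^2$.  By~\eqref{Eq:Monotone},
\begin{equation}
\label{Eq:rho}
\rho_p \leq \|a_p - a_{p'}\|^2 \leq \rho_{p'-1} \quad \text{for } p < p',
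\end{equation}
so $(\rho_p)$ is non-decreasing.  Call $i \in \{1,\ldots,\lfloor N/w \rfloor\}$ \emph{stable} if $a_{i-T+1},\ldots,a_{i+T+3}$ are all defined and lie in one shell, and
\[
\|a_{i+T+3}\|^2 \leq (1+1/T)\|a_{i-T+1}\|^2, \qquad \rho_{i+T+2} \leq (1+1/T)\rho_{i-T+1}.
\]
The first requirement fails for at most $2T+2$ indices per shell.  Within the $j$th shell we have $\|a_p\|^2 \in [4^j,4^{j+1}]$ and, by~\textbf{(A.1)}, $\rho_p \in [4^j,4^{j+2}]$.  The increments of $\log\|a_p\|^2$ and $\log\rho_p$ there thus sum to at most $\log 64$, and each increment is involved in at most $2T+2$ windows.  Since $\log(1+1/T) \geq 1/(2T)$, the number of unstable indices is at most
\[
(2T+2)(1 + 2T\log 64)L \leq 40T^2L.
\]
Call $t$ \emph{regular} if $(i+1)w \leq t < (i+2)w$ for some stable $i$, and let $N_0$ be the number of regular indices.  Then
\begin{equation}
\label{Eq:Irregular}
N - N_0 \leq w + 40wT^2L \leq 123J^5L.
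\end{equation}

We now bound $N_0$.  Let $t$ be regular, with corresponding stable index $i$ and shell index $j$, and let $u \geq t+2$.  Put $\mathcal{P} := \{i-T+1,\ldots,i\}$, and let $\mathcal{Q}$ consist of $T$ indices $p \in \{i+3,\ldots,i+T+3\}$ with $a_p \neq b_u$.  Write $\bar{a}_{\mathcal{P}}$ and $\bar{a}_{\mathcal{Q}}$ for the means of the corresponding points, and $\rho_* := \rho_{i-T+1}$.  By~\eqref{Eq:rho} and stability,
\begin{align*}
\|\bar{a}_{\mathcal{Q}} - \bar{a}_{\mathcal{P}}\|^2 &= \frac{1}{T^2}\biggl(\sum_{p \in \mathcal{P},\,p' \in \mathcal{Q}} - \frac{1}{2}\sum_{p,p' \in \mathcal{P}} - \frac{1}{2}\sum_{p,p' \in \mathcal{Q}}\biggr)\|a_p - a_{p'}\|^2 \\
&\leq (1+1/T)\rho_* - (1-1/T)\rho_* \leq \frac{2 \cdot 4^{j+2}}{T}.
\end{align*}
By~\eqref{Eq:Monotone}, both $\|b_u - b_t\|^2$ and $\|b_u - b_{t+1}\|^2$ lie between the averages of $\|b_u - a_p\|^2$ over $\mathcal{P}$ and over $\mathcal{Q}$.  These averages differ by at most $4^{j+1}/T + 2\|b_u\|\|\bar{a}_{\mathcal{Q}} - \bar{a}_{\mathcal{P}}\|$.  Dividing by $2^{j+1}\|b_u\|$ and using $\|b_u\| \geq 2^j$, we obtain
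\begin{equation}
\label{Eq:SmallJump}
|f_{b_u}(b_{t+1}) - f_{b_u}(b_t)| \leq \frac{2}{T} + 4\Bigl(\frac{2}{T}\Bigr)^{1/2} \leq \frac{8}{J}.
\end{equation}

Fix $u$, and consider the values of $f_{b_u}$ at the points that precede $b_u$ in the $j$th shell.  They lie in $[0,r_j]$, where $r_j := r_j(b_u) \leq 4$.  If this sequence has $n_j$ strict decreases, then its total variation is at most $r_j(1+2n_j)$.  Each decrease is an inversion, so $\sum_jn_j \leq J$.  Hence, by~\eqref{Eq:Bessel} and~\eqref{Eq:SmallJump},
\[
\sum_{\text{regular } t \leq u-2}\{f_{b_u}(b_{t+1}) - f_{b_u}(b_t)\}^2 \leq \sum_{j \leq j(b_u)}\min(r_j,8/J)\,r_j(1+2n_j) \leq 25 + 64.
\]
For regular $t$, let $v_t := (b_{t+1} - b_t)/2^{j(b_t)+1}$.  Since $\sum_{t \leq u-2}(\|b_{t+1}\| - \|b_t\|) \leq \|b_u\|$, it follows from~\eqref{Eq:Inner} that
\[
\biggl(\sum_{\text{regular } t \leq u-2}\langle \hat{b}_u,v_t \rangle^2\biggr)^{1/2} \leq \frac{89^{1/2}}{2} + 1 < 6.
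\]
If $u$ is also regular, then $|\langle v_u,v_t \rangle| \leq |\langle \hat{b}_{u+1},v_t \rangle| + |\langle \hat{b}_u,v_t \rangle|$, so the sum of $\langle v_u,v_t \rangle^2$ over regular $t \leq u-2$ is at most $144$.  As $1/2 \leq \|v_t\| \leq 2$, the Gram matrix $G$ of the $N_0$ vectors $v_t$ satisfies $\tr(G) \geq N_0/4$ and $\|G\|_{\mathrm{F}}^2 \leq (2 \times 144 + 3 \times 16)N_0 = 336N_0$.  Its rank is at most $d$, so $N_0 \leq 5376d \leq N/2$.  We conclude from~\eqref{Eq:Irregular} that $L \geq N/(246J^5) \geq d/J^5$.
\end{proof}

\subsection{Nearly sorted sequences}

Our last lemma compares a sequence with its rearrangement.  It uses the bound of \citet{DG77} on total displacement in terms of inversions.

\begin{lemma}
\label{Lemma:Sequence}
Let $M$ be even, and let $y_1,\ldots,y_M \geq 0$ have mean $\mu$, non-decreasing rearrangement $y_1^*,\ldots,y_M^*$ and $U$ inversions.  Then for all $\gamma,h > 0$,
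\[
\sum_{t=1}^{M/2}\min(|y_t - y_t^*|,\gamma) \leq \frac{2\gamma U}{h} + 8h\mu.
\]
\end{lemma}

\begin{proof}
If $h > M/4$, then the left-hand side is at most $2M\mu \leq 8h\mu$.  Suppose that $h \leq M/4$.  Let $\sigma$ be the permutation with $y_t = y_{\sigma(t)}^*$ that keeps equal terms in their original order.  Then $|\sigma(t) - t|$ is at most the number of inversions involving $t$, so $\sum_t|\sigma(t) - t| \leq 2U$.  The indices with $|\sigma(t) - t| > h$ therefore contribute at most $2\gamma U/h$.  Every other $t \leq M/2$ satisfies $|y_t - y_t^*| \leq y_{t+\lfloor h \rfloor}^* - y_{t-\lfloor h \rfloor}^*$, where $y_s^* := 0$ for $s \leq 0$.  The sum of these differences over $t \leq M/2$ telescopes to at most $2h\,y_{M/2+\lfloor h \rfloor}^*$.  At least $M/4$ terms of the sequence are at least as large as $y_{M/2+\lfloor h \rfloor}^*$, so this value is at most $4\mu$.
\end{proof}

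\end{document}
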